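\documentclass[12pt, a4paper]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{exmp}[thm]{Example}

\def\zz{\mathbb{Z}}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}

\begin{document}

\title[Conflict-Avoiding Codes and Nonsquares]{Conflict-Avoiding Codes of Prime Lengths and Nonsquares: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsia, Li and Sun proved that if the subgroup $\langle -1,2\rangle$ of $\zz_p^{\times}$ has odd prime index $\ell$, then one of the cyclotomic numbers $A(i,2i)$, $1\le i\le \ell-1$, is nonzero. This determines the size of an optimal conflict-avoiding code of length $p$ and weight $3$. We give a short, self-contained proof of their theorem. It consists of one substitution and two applications of the pigeonhole principle, and it requires no estimate for any cyclotomic number.
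\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Conflict-avoiding codes allow unsynchronized users to share a collision channel that gives them no feedback. For a subset ${\bf x}$ of $\zz_n=\zz/n\zz$, write $\Delta({\bf x})$ for the set of differences of distinct elements of ${\bf x}$. A {\it conflict-avoiding code} (CAC) of {\it length} $n$ and {\it weight} $w$ is a family of $w$-subsets of $\zz_n$, the {\it codewords}, whose sets $\Delta({\bf x})$ are pairwise disjoint. It is {\it optimal} if no such family is larger. We consider only $w=3$.

For even lengths the optimal size is known; the last cases were settled in \cite{FuLinMis}. Fu, Lo and Shum \cite{FuLoShu} reduced many odd lengths to prime ones. For an odd prime $p$, let $o_p(2)$ be the order of $2$ in $\zz_p^\times$, and put
$$L=\langle -1,2\rangle, \qquad \ell=[\zz_p^\times:L].$$
The case $4\mid o_p(2)$ was solved by Levenshtein and Tonchev \cite{LevTon}. When $4\nmid o_p(2)$, there is an upper bound in \cite{FuLoShu}, together with a construction that attains it if the equation $a+b=c$ can be solved in $\lfloor \ell/3\rfloor$ disjoint triples of cosets of $L$. Ma, Zhao and Shen predicted that a single solution, suitably rescaled, serves all the triples.

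\begin{conjecture*}[\cite{MaZhaShe}]
If $\ell\ge3$, then there is $t\in\zz_p^\times$ such that $tL$ generates $\zz_p^\times/L$ and $1+t\in t^2L$.
\end{conjecture*}

Fix a primitive root $g$. The {\it cyclotomic numbers} of order $\ell$ are
$$A(i,j)=\left|(1+g^iL)\cap g^jL\right|,$$
so the conjecture asks for an $i$ prime to $\ell$ with $A(i,2i)\neq0$. Hsia, Li and Sun proved it for prime $\ell$. Their main theorem and its consequence for codes read as follows.

\begin{thmA}[\cite{HsiLiSun}]
\label{thmA}
Let $p$ be an odd prime for which $\ell$ is an odd prime. Then there is an $i$ with $1\le i\le \ell-1$, $(i,\ell)=1$ and $A(i,2i)\ne0$.
\end{thmA}

\begin{thmA}[\cite{HsiLiSun}]
\label{thmB}
If in addition $4\nmid o_p(2)$, then the number of codewords in an optimal CAC of length $p$ and weight $3$ is
$$\frac{p-1-2\ell}{4}+\left\lfloor\frac{\ell}{3}\right\rfloor.$$
\end{thmA}

The proof of Theorem~\ref{thmA} in \cite{HsiLiSun} has three parts. The number of squares in $1+L$ is first expressed as a sum of cyclotomic numbers. It is then shown to exceed $|L|/4$, by averaging over the triples $1+a$, $1-a$, $1-a^2$. Finally, this is compared with the bound $A(0,0)\le |L|/2-1$, which Betsumiya, Hirasaka, Komatsu and Munemasa \cite{BetHirKomMun} obtained by estimating the rank of a matrix. We know of no other proof. The Jacobi sum argument of \cite{HsiLiSun2} gives the conclusion under the extra hypothesis $p\ge(2\ell-4)^2-2$. The recent papers \cite{KarMorPasSgo} and \cite{HanWanShaTia}, on the density of such primes and on composite lengths respectively, quote the results of \cite{HsiLiSun}.

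The purpose of this article is to prove Theorem~\ref{thmA} without any of these three parts. The idea is to ask for more: we require $(1+t)/t^2$ to lie in the set $N$ of {\it nonsquares} in $L$. The number of such $t$ turns out to be exactly $|N|$. If they all belonged to $L$, then $t\mapsto 1+t$ would map them onto $N$, so that $N-1\subseteq L$. The pigeonhole principle rules this out.

From \cite{HsiLiSun} we keep the idea of reading $1+t\in t^2L$ as a quadratic equation in $t$ and absorbing the factor $4$ of its discriminant into $L$. The substitution $a\mapsto a^{-1}$ that we use is a standard device for sums of Legendre symbols, such as Jacobsthal sums; see \cite[Chapter~6]{BerEvaWil} for these sums.

Section~\ref{sec2} introduces $N$, and Section~\ref{sec3} proves Theorem~\ref{thmA}. For completeness, Section~\ref{sec4} gives the known deduction of Theorem~\ref{thmB}. We end with remarks on the scope of the argument.

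\section{Preliminaries}
\label{sec2}

From now on $\ell$ is odd and at least $3$. The words square and nonsquare refer to the field $\zz_p$, and $\leg{\cdot}$ is the Legendre symbol, with $\leg{0}=0$. Let
$$N=\{a\in L\mid a \text{ is a nonsquare}\}.$$
As $\ell$ is odd, $g^\ell\in N$. Hence the squares in $L$ form a subgroup $Q$ of index $2$ in $L$, and $N$ is its other coset. In particular,
$$|N|=|Q|,\qquad N^{-1}=N,\qquad uN=N\quad\text{for all }u\in Q.$$
Since $2\in L$, we have $4\in Q$.

\section{The Nonsquares of $L$}
\label{sec3}

Consider the set
$$T=\{t\in\zz_p^\times\mid 1+t\in t^2N\}.$$

\begin{lem}
\label{lem:count}
We have $|T|=|N|$.
\end{lem}

\begin{proof}
Since $4N=N$, an element $t\in\zz_p$ lies in $T$ if and only if $at^2=4(1+t)$ for some $a\in N$, and then $a$ is determined by $t$. This quadratic equation in $t$ has discriminant $16(1+a)$, so it has $1+\leg{1+a}$ roots. Thus
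$$|T|=|N|+\sum_{a\in N}\leg{1+a}.$$
The substitution $a\mapsto a^{-1}$ permutes $N$. It negates every term of the sum, because $1+a^{-1}=(1+a)/a$ and $a$ is a nonsquare. Hence the sum is $0$.
\end{proof}

\begin{lem}
\label{lem:shift}
The set $N-1$ is not contained in $L$.
\end{lem}

\begin{proof}
The list $p-1,p-2,\ldots,1$ starts in $L$ but does not stay in $L$. So there is $u\in L$ with $u-1\in\zz_p^\times\setminus L$.

Suppose that $N-1\subseteq L$. Then $u\notin N$, so $u\in Q$. For $a\in N$ put
$$\varphi(a)=\frac{a-u}{a-1}=1-\frac{u-1}{a-1}.$$
As $a$ and $a/u$ lie in $N$, both $a-1$ and $a-u=u(a/u-1)$ lie in $L$. Hence $\varphi(a)\in L$. On the other hand, $\varphi(a)-1$ lies in the coset $(u-1)L\neq L$, so $\varphi(a)\ne1$ and $\varphi(a)\notin N$. Thus $\varphi$ maps $N$ into $Q\setminus\{1\}$. This is impossible, since $\varphi$ is injective and $|N|=|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
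Suppose that $T\subseteq L$. Then every $t\in T$ has $t^2\in Q$, so $1+t\in t^2N=N$. Thus $T\subseteq N-1$, and the two sets are equal by Lemma~\ref{lem:count}. This gives $N-1\subseteq L$, contrary to Lemma~\ref{lem:shift}.

Hence some $t\in T$ lies in a coset $g^iL$ with $1\le i\le\ell-1$. Then $1+t$ belongs to $(1+g^iL)\cap g^{2i}L$, so $A(i,2i)\neq0$. Finally, $(i,\ell)=1$ because $\ell$ is prime.
\end{proof}

\begin{exmp}
For $p=31$ we have $\ell=3$ and
$$Q=\{1,2,4,8,16\},\qquad N=\{15,23,27,29,30\},\qquad T=\{5,11,12,25,29\}.$$
Each of the five-element sets $T$ and $N-1=\{14,22,26,28,29\}$ meets $L$ only in $29$. With $g=3$, the element $t=12\in 3L$ of $T$ gives $13\in(1+3L)\cap 9L$, so $A(1,2)\ne0$.
\end{exmp}

\section{The Size of Optimal Codes}
\label{sec4}

The bound and the construction below are those of \cite{FuLoShu}, with the triples of cosets chosen as in \cite{MaZhaShe, HsiLiSun}.

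\begin{proof}[Proof of Theorem~\ref{thmB}]
Since $4\nmid o_p(2)$, we have $|L|=2m$ with $m$ odd. Each coset $cL$ consists of the $m$ pairs $\pm2^jc$ with $0\le j<m$. Put
$$E=\frac{\ell(m-1)}{2}=\frac{p-1-2\ell}{4}.$$

The differences of a codeword form three distinct pairs, unless it is a translate of some $\{0,c,2c\}$. In that case they form the pairs $\pm c$ and $\pm2c$, which lie in one coset and are distinct as $p>3$. Let a CAC have $e$ codewords with two pairs and $f$ with three. A coset accommodates at most $(m-1)/2$ of the former, so $e\le E$. Counting all pairs gives $2e+3f\le \ell m=2E+\ell$. Adding the two inequalities, we find $e+f\le E+\lfloor \ell/3\rfloor$.

To attain this bound, use Theorem~\ref{thmA} to choose $t\in\zz_p^\times\setminus L$ with $1+t\in t^2L$. Let $c_0,\ldots,c_{\ell-1}$ be the first $\ell$ terms of the sequence
$$1,\quad t,\quad 1+t,\quad t^3,\quad t^4,\quad t^3(1+t),\quad t^6,\quad t^7,\quad t^6(1+t),\quad\ldots.$$
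Then $c_i\in t^iL$, and these cosets are distinct because $\ell$ is prime. Take the codewords
$$\{0,\,2^jc_i,\,2^{j+1}c_i\}\qquad(0\le i<\ell,\quad j=1,3,\ldots,m-2).$$
There are $E$ of them, and their difference sets are disjoint and avoid every $\pm c_i$. Now add the codewords $\{0,c_{3k},c_{3k+2}\}$ for $0\le k<\lfloor\ell/3\rfloor$, whose difference sets are $\{\pm c_{3k},\pm c_{3k+1},\pm c_{3k+2}\}$. The result is a CAC with $E+\lfloor\ell/3\rfloor$ codewords.
\end{proof}

\section{Concluding Remarks}

Section~\ref{sec3} uses that $\zz_p$ is a prime field only to choose $u$ in Lemma~\ref{lem:shift}. Let $F$ be any finite field of odd order, and let $L$ be a subgroup of odd index in $F^\times$ that contains $-1$ and $2$. Such a $u$ exists unless $L\cup\{0\}$ is closed under subtraction, that is, unless it is a subfield. Outside this case, the same proof gives $t\in F^\times\setminus L$ with $1+t\in t^2L$. The exception is necessary. If $L\cup\{0\}$ is a subfield, then $F$ has odd degree over it because the index of $L$ is odd, so no element of $F$ outside it satisfies a quadratic equation over it.

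As in \cite{HsiLiSun}, the primality of $\ell$ serves only to pass from $t\notin L$ to the statement that $tL$ generates $\zz_p^\times/L$. Our argument gives no further control on the order of $tL$, and it does not settle the conjecture of \cite{MaZhaShe} for composite $\ell$.

\end{document}
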